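\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\B{\mathbf{B}}
\newcommand\Bb{\overline{\mathbf{B}}}
\newcommand\Sym{\mathfrak{S}}

\title{Graph braid groups modulo one-particle moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An and Maci\k{a}\.zek proved that the braid group of a planar $3$-connected graph becomes Artin's braid group when its one-particle moves are set to the identity. We remove both hypotheses. For every connected graph we give a complete list of relations between the geometric generators, and hence a presentation of the quotient. For $2$-connected graphs this reduces to a system of Yang-Baxter type, whose generators are indexed by the triconnected components. The quotient is the symmetric group exactly for the non-planar $3$-connected graphs. For at least three particles it is Artin's group exactly for the planar $3$-connected graphs and the theta graph. The virtual and the welded braid groups arise from $2$-connected graphs.
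\end{abstract}

\section{Introduction}

The possible statistics of $n$ identical particles in a space $X$ are the unitary representations of the braid group $\B_n(X)=\pi_1(C_n(X))$, where $C_n(X)$ is the space of $n$-element subsets of $X$. When $X$ is a network of wires, modelled by a graph $\Gamma$, this group mixes two effects. Particles can be exchanged at junctions, and a single particle can pick up an Aharonov-Bohm factor by going around a cycle.

To isolate the first effect, An and Maci\k{a}\.zek \cite{AM} generate $\B_n(\Gamma)$ by $Y$-exchanges, one-particle moves and a circular move $\delta$, and form the quotient
\[
\Bb_n(\Gamma):=\B_n(\Gamma)/\langle\!\langle\text{one-particle moves}\rangle\!\rangle .
\]
Their main theorem states that $\Bb_n(\Gamma)\cong\B_n(\RR^2)$ if $\Gamma$ is planar and $3$-connected. They find all relations between their generators for star graphs, and for three particles on the graph $\Theta_4$. For other graphs they find some of the relations. Our main result covers all graphs.

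\begin{theorem}\label{main}
Let $\Gamma$ be a finite connected graph other than an interval or a circle, and let $n\ge2$. The following holds for every choice of the one-particle moves.
\begin{enumerate}
\item The relations \textup{(R1)--(R6)} of Theorem~\ref{thm:general} between $Y$-exchanges, one-particle moves and the circular move present $\B_n(\Gamma)$. They give the presentation of $\Bb_n(\Gamma)$ in Corollary~\ref{cor:general}.
\item If $\Gamma$ is $2$-connected, then $\Bb_n(\Gamma)$ has generators $\sigma_i^c$, $1\le i<n$, and the defining relations \textup{(C1)--(C4)} of Theorem~\ref{thm:2conn}. The index $c$ runs through a finite set which does not depend on $n$ and is read off from the triconnected components of $\Gamma$.
\item If $\Gamma$ is $3$-connected and non-planar, then $\Bb_n(\Gamma)$ is the symmetric group $\Sym_n$. For every other $\Gamma$ it is infinite.
\item If $\Gamma$ is $3$-connected and planar, or homeomorphic to $\Theta_3$, then $\Bb_n(\Gamma)\cong\B_n(\RR^2)$. For $n\ge3$ no other $\Gamma$ has this property.
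\end{enumerate}
\end{theorem}

Thus, in the absence of external fields, a $3$-connected network has exactly the statistics of $\RR^2$ or exactly those of $\RR^3$, according to whether it is planar. The planar case of part 4 is the theorem of \cite{AM}. We do not use it, and we do not need the root to lie on a distinguished face.

The method is to orient $\Gamma$ acyclically and send the particles downstream one at a time. Changing the order of departure produces the $Y$-exchanges. This gives part 1 in section~\ref{sec:pres}. In section~\ref{sec:2conn} we replace the spanning tree by a bipolar orientation, which makes the positions of the spectator particles irrelevant. Parts 3 and 4 are deduced in section~\ref{sec:3conn}, and section~\ref{sec:examples} contains examples.

We close this section with other related work. Presentations of all graph braid groups were obtained by Farley and Sabalka \cite{FS05,FS12} in terms of critical cells, and by Kurlin \cite{Kurlin} through a recursive algorithm. What part 1 adds is a closed list of relations in the geometric generators. The abelianisation of $\B_n(\Gamma)$ was computed by Ko and Park \cite{KP} and by Harrison, Keating, Robbins and Sawicki \cite{HKRS}. Parts 2--4 are the non-abelian counterpart of their formula, which is an input to our proof. Independent exchanges in different modules of a $2$-connected network are discussed in \cite{MA} and, for anyon fusion models, in \cite{MCVS}. An's recent paper \cite{An} treats a different map, from the pure braid group to $\pi_1(\Gamma)^n$.

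\section{Preliminaries}\label{sec:prel}

Throughout, $n\ge2$ and $\Gamma$ is a finite connected graph with an \emph{essential} vertex, that is, a vertex of valency at least $3$. We subdivide freely and assume that $\Gamma$ is simple. It is \emph{$2$-connected} if it has no cut vertex, and \emph{$3$-connected} if it is a subdivision of a simple $3$-vertex-connected graph. The graph $\Theta_k$ consists of two vertices joined by $k$ arcs. Paths are composed from left to right.

\subsection{One-particle moves}

We recall the setting of \cite{AM}. Fix a root $*$, which is a leaf or a bivalent vertex lying on a cycle. In the base configuration all particles lie on an edge $L$ at $*$. If $*$ is bivalent, its other edge is denoted by $R$. If $*$ is a leaf, everything below that involves $R$, $\delta$ or $\gamma_0$ is to be omitted.

Fix a spanning tree $T$ not containing $R$. There is a \emph{one-particle move} for each edge outside $T$. For an edge $e\ne R$, the front particle runs through the loop of $T\cup e$ while the others stay on $L$. For $R$, let $Z$ be the cycle in $T\cup R$, and choose an edge $h\not\subset Z$ with an endpoint on $Z$. The move $\gamma_0$ parks the first $n-1$ particles on $h$, sends the last one around $Z$, and brings the others back. The group $\Bb_n(\Gamma)$ is the quotient of $\B_n(\Gamma)$ by these $b_1(\Gamma)$ elements.

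\subsection{Elementary moves}

Up to a contractible choice, a configuration that avoids the vertices is given by a commutative monomial of degree $n$ in the edges. Let $\Pi_n$ be the fundamental groupoid of $C_n(\Gamma)$ with these monomials as objects. The base point is $L^n$. For edges $e,f$ at a vertex $v$ and a monomial $m$ of degree $n-1$, the \emph{elementary move}
\[
m[e,f]_v:\ me\longrightarrow mf
\]
takes the particle on $e$ nearest to $v$ through $v$ onto $f$.

\begin{lemma}[after \'Swi\k{a}tkowski \cite{Sw}]\label{lem:sw}
The groupoid $\Pi_n$ is generated by the elementary moves, with defining relations
\begin{align}
(m[e,f]_v)(m[f,g]_v)&=m[e,g]_v,\label{eq:vertex}\\
(ma[e,f]_v)(mf[a,b]_w)&=(me[a,b]_w)(mb[e,f]_v)\qquad(v\ne w).\label{eq:square}
\end{align}
\end{lemma}

\begin{proof}
\'Swi\k{a}tkowski's deformation retract of $C_n(\Gamma)$ is a union of blocks, one for each set of $k$ essential vertices and each monomial of degree $n-k$. The block is the product of the stars of these $k$ vertices. It is attached to the blocks with smaller $k$ as a cone over the join of $k$ non-empty finite sets. The blocks with $k=1$ give the generators and \eqref{eq:vertex}, and those with $k=2$ give \eqref{eq:square}. For $k\ge3$ the join is simply connected, so nothing changes.

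It remains to allow inessential vertices. Leaves contribute only identities. The moves at a new bivalent vertex form a forest. After this forest is contracted, the new relations \eqref{eq:square} identify the moves that differ only in how the spectators are shared between the two halves of the subdivided edge. This returns the previous presentation.
\end{proof}

By the lemma, multiplication by a monomial is a functor between the groupoids $\Pi_k$. This is the edge stabilisation of \cite{ADK}. Suppose that $p:m_1\to m_1'$ and $q:m_2\to m_2'$ are products of elementary moves and that no vertex is used by both. Repeated use of \eqref{eq:square} gives
\begin{equation}\label{eq:commute}
(m_2\,p)(m_1'\,q)=(m_1\,q)(m_2'\,p).
\end{equation}
In this notation, $\gamma_0$ is conjugate to $h^{n-1}Z$, where $Z$ is regarded as a loop in $\Pi_1$ based at $L$. The other one-particle moves generate $L^{n-1}\pi_1(\Gamma\setminus R)$.

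\subsection{Triconnected components and the first homology}

By Tutte's theorem \cite{Tutte,DT}, a $2$-connected graph is glued along virtual edges, in the pattern of a tree, from its \emph{triconnected components}. Each component is a cycle, a \emph{bond} (two vertices joined by at least three edges), or a simple $3$-vertex-connected graph, which we call \emph{rigid}. No two cycles and no two bonds are adjacent.

Counting over all blocks of $\Gamma$, let $N_3$ and $N_3'$ be the numbers of planar and non-planar rigid components. Let $N_2$ be the sum of $\binom k2$ over the bonds, where $k+1$ is the number of edges of the bond. Let $N_1$ be the sum over the essential cut vertices $v$ of
\begin{equation}\label{eq:N1}
(\nu-2)\binom{n+\kappa-2}{\kappa-1}-\binom{n+\kappa-2}{\kappa-2}-(\nu-\kappa-1),
\end{equation}
where $\nu$ is the valency of $v$ and $\kappa$ is the number of components of $\Gamma\setminus\{v\}$.

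\begin{theorem}[Ko-Park \cite{KP}; see also \cite{HKRS}]
$H_1(\B_n(\Gamma))\cong\ZZ^{b_1(\Gamma)+N_1+N_2+N_3}\oplus(\ZZ/2)^{N_3'}$.
\end{theorem}

Adding up the trajectories of the particles defines a map $H_1(\B_n(\Gamma))\to H_1(\Gamma)$. It sends the one-particle moves to the basis of fundamental cycles of $T$. These moves therefore span a direct summand $\ZZ^{b_1(\Gamma)}$, and
\begin{equation}\label{eq:ab}
H_1(\Bb_n(\Gamma))\cong\ZZ^{N_1+N_2+N_3}\oplus(\ZZ/2)^{N_3'}.
\end{equation}
For $\kappa=2$, expression \eqref{eq:N1} equals $(\nu-2)(n-1)$. For $\kappa\ge3$ it is smallest at $\nu=\kappa$, where it equals
$\bigl(\frac{n(\kappa-2)}{\kappa-1}-1\bigr)\binom{n+\kappa-2}{\kappa-2}+1\ge(\frac n2-1)(n+1)+1=\binom n2$. If $\Gamma$ has a cut vertex, then it has an essential one. Hence
\begin{equation}\label{eq:cut}
N_1\ge n-1\qquad\text{unless $\Gamma$ is $2$-connected.}
\end{equation}

\section{Presentations of graph braid groups}\label{sec:pres}

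\subsection{Flows and admissible words}

\begin{definition}
A \emph{flow} on $(\Gamma,*)$ consists of the following data.
\begin{enumerate}
\item A set of bivalent vertices, called \emph{seams}, which contains $*$ if $*$ is bivalent. The graph $N$ obtained by splitting each seam into two leaves must be connected.
\item An acyclic orientation of $N$ whose only source is the end $*$ of $L$ and whose sinks are all leaves.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:tree}
In the \emph{tree flow}, the seams are $*$ (if bivalent) and the midpoints of the edges other than $R$ that lie outside $T$. Then $N$ is a tree, and we orient it away from the root.
\end{example}

Fix a flow. The vertices of $N$ that are not leaves are called \emph{inner}. Each of them has an incoming and an outgoing edge. We partially order the edges and inner vertices by writing $x<y$ if a directed path in $N$ meets $x$ and later $y$. We write $x\parallel y$ if $x$ and $y$ are distinct and incomparable. The edge $L$ is the least element, and all other edges at seams are maximal. No edge joins two seams, because $N$ is connected.

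A word $w_1\dots w_k$ in edges and inner vertices, with no vertex repeated, is \emph{admissible} if there are no indices $i<j$ with $w_i<w_j$. Its \emph{content} is the commutative product of its letters. A \emph{swap} interchanges two adjacent incomparable letters, and it preserves admissibility. Words consist of edges only, unless a vertex is mentioned.

Let $e$ be an edge at an inner vertex $v$, and let $x\ne v$. Then $x<e$ implies $x<v$, and $e<x$ implies $v<x$. This gives the following rule.
\begin{itemize}
\item[(S)] If $X$ is an admissible word containing $v$, then the word $X_e$ obtained by replacing $v$ with $e$ is admissible. Moreover, $x\parallel v$ implies $x\parallel e$.
\end{itemize}

The next lemma is proved by the usual confluence argument for the Coxeter presentation of $\Sym_n$.

\begin{lemma}\label{lem:swap}
Consider the graph whose vertices are the admissible words with a given content, possibly involving inner vertices, and whose edges are the swaps. Fill in a square for any two disjoint swaps, and a hexagon for any three consecutive pairwise incomparable letters. The resulting complex is non-empty, connected and simply connected.
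\end{lemma}

\begin{proof}
Extend $<$ to a total order $\prec$. The weakly decreasing word is admissible. If $a$ occurs before $b$ in an admissible word and $a\prec b$, then $a\parallel b$. Call a swap $ab\to ba$ with $a\prec b$ a sorting step. It lowers the number of pairs $i<j$ with $w_i\prec w_j$. So sorting steps take every admissible word to the decreasing one.

Two different sorting steps from one word are either disjoint or act on consecutive letters $a\prec b\prec e$. They can be completed by further sorting steps to a square or a hexagon, respectively. By induction on the above number of pairs, all sorting paths from a word to the decreasing word are homotopic. Every swap is a sorting step or the inverse of one, so every loop is null-homotopic.
\end{proof}

\subsection{Generators of the star type and of the loop type}

A \emph{route} to an edge $e$ is a directed path in $N$ from $L$ to $e$, regarded as a morphism $L\to e$ of $\Pi_1$. It uses only inner vertices $v<e$. Given an admissible word $W=w_1\dots w_k$ with $k\le n$ and routes $\rho_i$ to $w_i$, we dispatch the particles one after another:
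\[
\beta(W):=(L^{n-1}\rho_1)(w_1L^{n-2}\rho_2)\cdots(w_1\cdots w_{k-1}L^{n-k}\rho_k).
\]
Appending letters $L$ to $W$ does not change this path.

Let $K$ be the normal subgroup of $\B_n(\Gamma)$ generated by the loops $\beta(W)\beta'(W)^{-1}$, where the two factors use different routes for the same admissible word. For the tree flow routes are unique, so $K=1$. For the rest of this section we compute in $\Pi_n$ modulo $K$, so that $\beta(W)$ depends only on $W$.

\begin{definition}
An \emph{exchange word} is an admissible word $Vab$ of length at most $n$ whose last two letters satisfy $a\parallel b$. Its \emph{$Y$-exchange} is
\[
\sigma(Vab):=\beta(Vab)\beta(Vba)^{-1}.
\]
For each seam $z\ne*$, fix an order $(\ell,\ell')$ of its two edges. We put
\[
\gamma_z:=\beta(\ell)\,(L^{n-1}[\ell,\ell']_z)\,\beta(\ell')^{-1},\qquad
\delta:=\beta(R)\,(L^{n-1}[R,L]_*).
\]
\end{definition}

For the tree flow, $\delta$ is the circular move of \cite{AM}, and the $\gamma_z$ are the one-particle moves other than $\gamma_0$, up to inversion. The braid $\sigma(Vab)$ parks the first particles on the edges listed in $V$ and exchanges the next two at the junction $v$ where the routes to $a$ and $b$ part. If all the letters are edges leaving $v$, it is the generator $\sigma_i^{v;\mathbf a}$ of \cite{AM}.

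\begin{lemma}\label{lem:beta}
In the following identities all words are admissible of length $n$, and $m$ is the product of the edges occupied by the spectators.
\begin{align}
\beta(VabU)&=\sigma(Vab)\,\beta(VbaU)&&(a\parallel b),\label{B1}\\
\beta(X_e)\,(m[e,f]_v)&=\beta(X_f)&&(X=VvU,\ v\text{ inner}),\label{B2}\\
\beta(\ell U)\,(m[\ell,\ell']_z)&=\gamma_z\,\beta(\ell'U),\label{B3}\\
\beta(RU)\,(m[R,L]_*)&=\delta\,\beta(UL).\label{B4}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{B1}, the factors that dispatch $U$ are the same on both sides. In \eqref{B2} we may assume, by \eqref{eq:vertex}, that $e$ enters $v$ and $f$ leaves it. No letter of $U$ is greater than $v$, so the routes to these letters avoid $v$. By \eqref{eq:commute}, the move at $v$ can be made before $U$ is dispatched. It then prolongs the route to $e$ into a route to $f$. Routes never use a seam, so \eqref{B3} and \eqref{B4} follow from \eqref{eq:commute} in the same way.
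\end{proof}

\subsection{A complete set of relations}

\begin{theorem}\label{thm:general}
For any flow, $\B_n(\Gamma)/K$ is generated by the elements $\sigma(W)$, $\gamma_z$ and $\delta$, with the following defining relations. The first three are imposed whenever all words in them are exchange words.
\begin{enumerate}
\item[\textup{(R1)}] $\sigma(Vab)\,\sigma(Vba)=1$.
\item[\textup{(R2)}] Pseudo-commutative relations: $\sigma(Vab)\,\sigma(VbaUef)=\sigma(VabUef)\,\sigma(Vab)$.
\item[\textup{(R3)}] Pseudo-braid relations: $\sigma(Vab)\,\sigma(Vbae)\,\sigma(Vbe)=\sigma(Vabe)\,\sigma(Vae)\,\sigma(Veab)$.
\item[\textup{(R4)}] Sliding relations: $\sigma(X_e)=\sigma(X_f)$. Here $X$ is an admissible word of length at most $n$ which contains exactly one inner vertex $v$ and ends with two incomparable letters, and $e,f$ are edges at $v$.
\item[\textup{(R5)}] Lollipop relations: for an exchange word $W$ of length less than $n$,
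\[
\sigma(\ell W)\,\gamma_z=\gamma_z\,\sigma(\ell'W),\qquad \sigma(RW)\,\delta=\delta\,\sigma(W).
\]
\item[\textup{(R6)}] Two-loop relations:
\[
\gamma_z\,\sigma(\ell'k)\,\gamma_y\,\sigma(k'\ell')=\sigma(\ell k)\,\gamma_y\,\sigma(k'\ell)\,\gamma_z,\qquad
\delta\,\gamma_z=\sigma(R\ell)\,\gamma_z\,\sigma(\ell'R)\,\delta .
\]
\end{enumerate}
Here $z$ and $y$ denote distinct seams other than $*$, with edges $(\ell,\ell')$ and $(k,k')$. For the tree flow this is a presentation of $\B_n(\Gamma)$ itself.
\end{theorem}

For star graphs, (R1)--(R3) is the presentation found in \cite{AM}. Instances of (R5) and of the second relation in (R6) also appear there.

\begin{proof}
Let $G$ be the group with the stated presentation.

\emph{Step 1: the relations hold.} For a path $p$ and admissible words $W,W'$ whose contents are its endpoints, consider the loop $\beta(W)\,p\,\beta(W')^{-1}$. This construction is multiplicative, and Lemma~\ref{lem:beta} evaluates it on swaps (with $p$ constant) and on elementary moves. Going back and forth along a swap, around a square and around a hexagon gives (R1), (R2) and (R3). Making a swap before or after an elementary move gives (R4) and (R5). Finally, apply \eqref{eq:square} to two seams. For $z$ and $y$, its two sides are evaluated as
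\begin{gather*}
\ell kU\xrightarrow{\gamma_z}\ell'kU\xrightarrow{\sigma(\ell'k)}k\ell'U\xrightarrow{\gamma_y}k'\ell'U\xrightarrow{\sigma(k'\ell')}\ell'k'U,\\
\ell kU\xrightarrow{\sigma(\ell k)}k\ell U\xrightarrow{\gamma_y}k'\ell U\xrightarrow{\sigma(k'\ell)}\ell k'U\xrightarrow{\gamma_z}\ell'k'U.
\end{gather*}
For $*$ and $z$, they are evaluated as
\begin{gather*}
R\ell U\xrightarrow{\delta}\ell UL\xrightarrow{\gamma_z}\ell'UL,\\
R\ell U\xrightarrow{\sigma(R\ell)}\ell RU\xrightarrow{\gamma_z}\ell'RU\xrightarrow{\sigma(\ell'R)}R\ell'U\xrightarrow{\delta}\ell'UL.
\end{gather*}
This gives (R6), so we have a homomorphism $\Psi:G\to\B_n(\Gamma)/K$.

Choose an admissible word $\overline m$ for each monomial $m$ of degree $n$. By Lemmas~\ref{lem:swap} and~\ref{lem:beta}, the loop $\beta(\overline m)\,p\,\beta(\overline{m'})^{-1}$ lies in the image of $\Psi$ for each elementary move $p:m\to m'$. Hence $\Psi$ is onto.

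\emph{Step 2: a functor $\Phi:\Pi_n\to G$.} Label the swap $VabU\to VbaU$ by $\sigma(Vab)\in G$. For admissible words $W,W'$ of length $n$ with equal content, let $s(W,W')$ be the product of the labels along a sequence of swaps from $W$ to $W'$. It is well defined by Lemma~\ref{lem:swap} and (R1)--(R3). Put
\begin{align*}
\Phi(m[e,f]_v)&=s(\overline{me},X_e)\,s(X_f,\overline{mf})\qquad(v\text{ inner}),\\
\Phi(m[\ell,\ell']_z)&=s(\overline{m\ell},\ell U)\,\gamma_z\,s(\ell'U,\overline{m\ell'}),\\
\Phi(m[R,L]_*)&=s(\overline{mR},RU)\,\delta\,s(UL,\overline{mL}),
\end{align*}
where $X$ and $U$ are admissible with contents $mv$ and $m$. The reverse moves at seams are sent to the inverses.

These values do not depend on $X$ and $U$. By Lemma~\ref{lem:swap} it is enough to consider one swap $X\to X'$. By (S) it induces swaps $X_e\to X'_e$ and $X_f\to X'_f$. Their labels are identical if $v$ comes after the swapped pair, and they are equal by (R4) otherwise. So the two changes in the first formula cancel. For a swap in $U$ the same follows from (R5).

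Relation \eqref{eq:vertex} is preserved, since one word $X$ serves for all three moves. There are three cases of \eqref{eq:square}.
\begin{itemize}
\item If $v$ and $w$ are inner, choose an admissible word $X$ with content $mvw$. Compute all four moves from the words obtained from $X$ by (S). Both sides are sent to $s(\overline{mea},X_{e,a})\,s(X_{f,b},\overline{mfb})$.
\item If $v$ is inner and $w=z\neq *$ is a seam, choose an admissible $X$ with content $mv$. Then $\ell X$ and $\ell'X$ are admissible, and both sides are sent to $s(\overline{me\ell},\ell X_e)\,\gamma_z\,s(\ell'X_f,\overline{mf\ell'})$. For the seam $*$, use $RX$ and $XL$ instead.
\item If both vertices are seams, the sequences displayed in Step 1 show that the required identity is (R6).
\end{itemize}
By Lemma~\ref{lem:sw}, $\Phi$ is a functor.

\emph{Step 3: $\Phi$ inverts $\Psi$.} Let $W$ be admissible of length $n$, with any choice of routes. When the $i$th particle passes a vertex $v<w_i$, the word $w_1\dots w_{i-1}vL^{n-i}$ is admissible. If we compute $\Phi(\beta(W))$ with these words, the product telescopes to $s(W,\overline m)$, where $m$ is the content of $W$. This is independent of the routes, so $\Phi$ kills $K$. Substituting in the definitions of the generators, we see that $\Phi\Psi$ fixes every $\sigma(W)$, every $\gamma_z$ and $\delta$. Hence $\Psi$ is injective.
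\end{proof}

It remains to express $\gamma_0$. Suppose that $Z$ is a directed path from $L$ to $R$ in $N$, as it is for the tree flow. Let $v$ be the vertex at which $h$ is attached to $Z$. Let $g$ be the edge of $Z$ that leaves $v$ if $h$ leaves $v$, and the edge of $Z$ that enters $v$ otherwise. Then $g\parallel h$ by acyclicity. The next lemma extends a formula of \cite{AM} to such flows.

\begin{lemma}\label{lem:gamma0}
Modulo $K$, the relation $\gamma_0=1$ is equivalent to
\begin{equation}\label{eq:gamma0}
\delta=\sigma(gh)\,\sigma(hgh)\cdots\sigma(h^{n-2}gh).
\end{equation}
\end{lemma}

\begin{proof}
The word $h^{n-1}x$ is admissible for $x\le g$, and $xh^{n-1}$ is admissible for $x\ge g$. Follow the moving particle from $L$ to $g$ by \eqref{B2}, bring the letter $g$ to the front by \eqref{B1}, continue to $R$ by \eqref{B2}, and apply \eqref{B4}. We get
\[
\beta(h^{n-1})\,(h^{n-1}Z)\,\beta(h^{n-1})^{-1}=\sigma(h^{n-1}g)\cdots\sigma(h^2g)\,\sigma(hg)\,\delta .
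\]
The left side is conjugate to $\gamma_0$. Now use (R1).
\end{proof}

\begin{corollary}\label{cor:general}
A presentation of $\Bb_n(\Gamma)$ is obtained from Theorem~\ref{thm:general} for the tree flow by erasing all the letters $\gamma_z$ and adding the relation \eqref{eq:gamma0}.
\end{corollary}

\section{Biconnected graphs}\label{sec:2conn}

In this section $\Gamma$ is $2$-connected. A flow is \emph{bipolar} if $*$ is its only seam. Then $R$ is the greatest element, and every edge lies on a directed path from $L$ to $R$. These are the orientations given by the $st$-numberings of \cite{LEC}.

There is a bipolar flow in which $Z$ is directed. Indeed, take an open ear decomposition starting from $Z$. Each new ear has distinct ends, so one of its two directions creates no directed cycle in $N$. We fix such a flow.

\begin{lemma}\label{lem:K}
The subgroup $K$ is the normal closure of the one-particle moves other than $\gamma_0$.
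\end{lemma}

\begin{proof}
Call this normal closure $K_0$. It is the normal closure of $L^{n-1}\pi_1(N)$. Choose a route $\rho_e$ to each edge $e$. The group $\pi_1(N)$ is generated by the loops $(\rho_e[e,f]_v)\rho_f^{-1}$, where $e$ enters $v$ and $f$ leaves it. Each of them compares two routes to $f$, so $K_0\subset K$.

Conversely, let $W$ be admissible and change the route to $w_i$ from $\rho$ to $\rho'$. The resulting element of $K$ is conjugate to the loop $m(\rho\rho'^{-1})$, where $m=w_1\cdots w_{i-1}L^{n-i}$. For $j<i$, a directed path from $w_j$ to $R$ uses no vertex $v<w_i$, since otherwise $w_j<w_i$. So all spectators can be moved to $R$, and through $*$ to $L$, without using a vertex of $\rho$ or $\rho'$. By \eqref{eq:commute}, the loop is conjugate to $L^{n-1}(\rho\rho'^{-1})\in K_0$.
\end{proof}

\begin{definition}
Consider the ordered pairs of incomparable edges. Put $(a,b)\sim(a',b)$ and $(b,a)\sim(b,a')$ whenever $a$ and $a'$ are comparable and both are incomparable with $b$. A \emph{colour} is a class of the equivalence relation that this generates. Reversing the pairs gives an involution $c\mapsto\bar c$ on colours. We denote the colour of $(g,h)$ by $o$.
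\end{definition}

The colours are Gallai's implication classes of the incomparability graph of the edges. We will use his lemma \cite{Gallai}, \cite[Chapter 5]{Golumbic} that \emph{an implication class $c\ne\bar c$ is a transitive relation}.

\begin{theorem}\label{thm:2conn}
The group $\Bb_n(\Gamma)$ is generated by elements $\sigma_i^c$, where $c$ is a colour and $1\le i<n$. Writing $\sigma_i^{ab}$ for the generator with the colour of $(a,b)$, the defining relations are as follows.
\begin{enumerate}
\item[\textup{(C1)}] $\sigma_i^c\sigma_i^{\bar c}=1$.
\item[\textup{(C2)}] $\sigma_i^{ab}\sigma_j^{ef}=\sigma_j^{ef}\sigma_i^{ab}$ if $j\ge i+2$ and $abef$ is admissible.
\item[\textup{(C3)}] $\sigma_i^{ab}\sigma_{i+1}^{ae}\sigma_i^{be}=\sigma_{i+1}^{be}\sigma_i^{ae}\sigma_{i+1}^{ab}$ if $i\le n-2$ and $a,b,e$ are pairwise incomparable.
\item[\textup{(C4)}] $\delta\sigma_i^c=\sigma_{i+1}^c\delta$ for $i\le n-2$, where $\delta=\sigma_1^o\sigma_2^o\cdots\sigma_{n-1}^o$.
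\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:gamma0} and~\ref{lem:K}, the group $\Bb_n(\Gamma)$ is presented by Theorem~\ref{thm:general} for the bipolar flow, together with \eqref{eq:gamma0}. There are no generators $\gamma_z$ and no relations (R6). We claim that (R4) says exactly that $\sigma(Vab)$ depends only on the length of $V$ and the colour of $(a,b)$.

Each relation (R4) preserves these two data. This is clear if $v$ is not one of the last two letters. Otherwise $v$ is incomparable with the other of the two letters. Then so are all edges at $v$, by (S), and every incoming edge at $v$ is comparable with every outgoing one. Hence the colour is preserved.

Conversely, let $V=w_1\dots w_{i-1}$. Slide $w_1$ along a directed path to $R$, then $w_2$, and so on. The intermediate words $R^{j-1}xw_{j+1}\dots w_{i-1}ab$ have $x\ge w_j$, so they are admissible. Thus (R4) gives $\sigma(Vab)=\sigma(R^{i-1}ab)$. Next, if $a<a'$ are both incomparable with $b$, then so is every $x$ with $a<x<a'$. So (R4) allows us to slide $a$ to $a'$, in either of the last two positions. This proves the claim.

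We may now write $\sigma(Vab)=\sigma_i^{ab}$. Relations (R1), (R2), (R3) and (R5) become (C1), (C2), (C3) and (C4), and \eqref{eq:gamma0} becomes the formula for $\delta$. All the listed relations occur, as we see by taking $V=R^{i-1}$ and, in (R2), $U=b^{j-i-2}$.
\end{proof}

We now read this presentation off from the triconnected components. Root their tree at the cycle containing $L$ and $R$, and regard $L\cup R$ as the parent edge of this cycle. Every component $\mu$ then has a parent edge. Each of its other edges stands for a subgraph of $\Gamma$, called a \emph{branch} of $\mu$. Let $H_\mu$ be the union of the branches. Each branch, and each $H_\mu$, meets the rest of $\Gamma$ in two vertices, its \emph{poles}.

\begin{proposition}\label{prop:components}
Each colour belongs to one component, as follows.
\begin{enumerate}
\item A cycle has no colours. A bond has one colour for each ordered pair of distinct branches. A planar rigid component has two colours $c\ne\bar c$. A non-planar rigid component has one colour $c=\bar c$.
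\end{enumerate}
Write $H_c=H_\mu$ if $c$ belongs to $\mu$.
\begin{enumerate}
\setcounter{enumi}{1}
\item Relations \textup{(C2)} are $\sigma_i^c\sigma_j^d=\sigma_j^d\sigma_i^c$, $j\ge i+2$, for all $c,d$ except those for which every edge of $H_c$ is less than every edge of $H_d$.
\item Given \textup{(C1)}, relations \textup{(C3)} are equivalent to the following three families:
\begin{enumerate}
\item $\sigma_i^c\sigma_{i+1}^c\sigma_i^c=\sigma_{i+1}^c\sigma_i^c\sigma_{i+1}^c$ for each colour $c$ of a rigid component;
\item relation \textup{(C3)} for any three distinct branches of a bond;
\item $\sigma_i^c\sigma_{i+1}^d\sigma_i^d=\sigma_{i+1}^d\sigma_i^d\sigma_{i+1}^c$ whenever $d$ is the colour of a pair $(A,B)$ of incomparable branches of a component and $H_c\subset A$.
\end{enumerate}
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:components}}

Let $H$ be a branch or a subgraph $H_\mu$. Each edge of $H$ lies on a directed path from $L$ to $R$, which enters $H$ at one pole and leaves it at the other. By acyclicity, the entry pole is the same for all edges of $H$. It follows that a directed path that leaves $H$ cannot return, and that
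\begin{itemize}
\item[(M)] an edge outside $H$ is related in the same way ($<$, $>$ or $\parallel$) to all edges of $H$.
\end{itemize}
Orient each branch from its entry pole to its exit pole. This gives a bipolar flow on each component, with the root placed on the parent edge. For edges $a,b$ in distinct branches $A,B$ of a component, we have $a<b$ if and only if $A<B$.

\emph{Part 1.} For $n=2$ only (C1) is present. Comparing abelianisations with \eqref{eq:ab}, we find that there are $N_2+N_3$ pairs $\{c,\bar c\}$ with $c\ne\bar c$, and $N_3'$ colours with $c=\bar c$. This count applies to any bipolar flow on any $2$-connected graph with an essential vertex, since any directed path from $L$ to $R$ can serve as $Z$. In particular, a rigid component, taken as a graph in its own right, has the colours stated in part 1. The same is clear for a cycle, whose branches form a chain, and for a bond, whose branches are pairwise incomparable.

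Given $a\parallel b$ in $\Gamma$, there is a unique component $\mu$ in which $a$ and $b$ lie in distinct branches $A$ and $B$, and then $A\parallel B$. Suppose that $a'$ is comparable with $a$ and incomparable with $b$. By (M) for $H_\mu$ we have $a'\subset H_\mu$, and by (M) for $B$ we have $a'\not\subset B$. So $a'$ lies in a branch of $\mu$ which is incomparable with $B$, and is equal to or comparable with $A$. Therefore $(a,b)\mapsto(A,B)$ induces a map from the colours of $\Gamma$ to the disjoint union of the sets of colours of its components. This map is onto and commutes with the involution. Both sets have $2N_2+2N_3+N_3'$ elements, so it is a bijection.

\smallskip
For the other two parts we need two facts about a rigid component, with entry pole $s$. Both use the observation that the edges leaving a downward closed set of vertices are pairwise incomparable.

First, \emph{every branch $A$ is incomparable with another branch}. Let $D$ be the set of vertices that are at most the tail of $A$. At least three edges of the component join $D$ to its complement. One is the parent edge, and the others, including $A$, leave $D$.

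Second, \emph{there are three pairwise incomparable branches}. Let $u$ be a minimal vertex other than $s$. It is not the exit pole, since the component has at least four vertices. The component is simple, so $u$ has one incoming edge and at least two outgoing edges. Also $s$ has an outgoing edge other than $su$. These three outgoing edges leave $\{s,u\}$.

\smallskip
\emph{Part 2.} If $H_c$ and $H_d$ have no common edge, the statement follows from (M). Otherwise they are nested, and it suffices to find representatives of $c$ and $d$ whose edges are pairwise equal or incomparable.

If $c$ and $d$ belong to the same rigid component, use the same two edges for both. If they belong to the same bond, use one fixed edge in each branch. In the remaining case we may assume, by symmetry, that $H_d$ lies in a branch $A$ of the component $\mu$ of $c$. Let $(e,f)$ represent $d$. If $\mu$ is a bond, use one edge in each of its branches, choosing $e$ in $A$. If $\mu$ is rigid, represent $c$ by $e$ and an edge of a branch incomparable with $A$, in the appropriate order.

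\smallskip
\emph{Part 3.} The six orderings of a triple describe the same hexagon, so they give equivalent relations. Consider the smallest $H_\mu$ containing a given pairwise incomparable triple. If two of the edges lie in one branch of $\mu$, we obtain (c). If they lie in three branches of a bond, we obtain (b). Suppose that they lie in three branches of a rigid component with colour $c$. Then they can be ordered so that all three pairs have colour $c$. This is trivial if $c=\bar c$, and it follows from Gallai's lemma otherwise. So we obtain (a).

Every relation in (b) and (c) arises from a triple by (M), and every relation in (a) does so by the second fact above. \qed

\section{Triconnected graphs}\label{sec:3conn}

The following example shows how non-planarity forces an exchange to be an involution.

\begin{example}
Let $K_{3,3}$ have parts $\{s,x,y\}$ and $\{t,u,v\}$, with the root on the edge $st$. Direct the edges from $s$ to $u,v$, from $u,v$ to $x,y$, and from $x,y$ to $t$. Then
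\begin{align*}
(su,sv)&\sim(ux,sv)\sim(ux,vy)\sim(xt,vy)\sim(xt,yt),\\
(sv,su)&\sim(vx,su)\sim(vx,uy)\sim(xt,uy)\sim(xt,yt).
\end{align*}
So the colour of $(su,sv)$ equals its reverse, and (C1) reads $\sigma_i^2=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts 1 and 2 have been proved in sections~\ref{sec:pres} and~\ref{sec:2conn}.

Let $\Gamma$ be $3$-connected. Apart from cycles it has one component, which is rigid. Put $\sigma_i=\sigma_i^o$. By Proposition~\ref{prop:components}, these elements generate $\Bb_n(\Gamma)$, and (C2) and (C3) are Artin's relations
\[
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad \sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}.
\]
Given the first of these families, (C4) is equivalent to the second. If $\Gamma$ is planar, then (C1) only eliminates the generators $\sigma_i^{\bar o}$, and we get $\B_n(\RR^2)$. If $\Gamma$ is not planar, then (C1) says that $\sigma_i^2=1$, and we get $\Sym_n$.

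The graph $\Theta_3$ has one bond with two branches. There is no relation (C3), but (C2) and (C4) again give Artin's relations.

Conversely, suppose that $n\ge3$ and $\Bb_n(\Gamma)\cong\B_n(\RR^2)$. By \eqref{eq:ab} we have $N_1+N_2+N_3=1$ and $N_3'=0$. By \eqref{eq:cut}, $\Gamma$ is $2$-connected. So it has exactly one component that is not a cycle, and this is a bond with three edges or a planar rigid graph. As $\Gamma$ is a subdivision of that component, part 4 follows.

Finally, suppose that $\Bb_n(\Gamma)$ is finite. By \eqref{eq:ab} and \eqref{eq:cut}, $\Gamma$ is $2$-connected and $N_2=N_3=0$. So $c=\bar c$ for every colour. Choose distinct integers $k_c$, and let $\sigma_i^c$ act on $\ZZ^n$ by
\[
(x_i,x_{i+1})\longmapsto(x_{i+1}-k_c,\ x_i+k_c),
\]
fixing the other coordinates. These maps satisfy (C1) and commute when $|i-j|\ge2$. For any colours $c,d,e$, both $\sigma_i^c\sigma_{i+1}^d\sigma_i^e$ and $\sigma_{i+1}^e\sigma_i^d\sigma_{i+1}^c$ act on the three relevant coordinates by
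\[
(x,y,z)\longmapsto(z-k_d-k_e,\ y-k_c+k_e,\ x+k_c+k_d).
\]
This gives (C3), and taking $c=d=o$ it gives (C4). If there were two colours $c\ne d$, then $\sigma_1^c\sigma_1^d$ would act as a non-zero translation, which contradicts finiteness. Hence $N_3'=1$, and $\Gamma$ is a subdivision of a non-planar rigid graph. This proves part 3.
\end{proof}

\section{Virtual braids and the Yang-Baxter equation}\label{sec:examples}

Combining a planar and a non-planar component produces other known groups.

\begin{corollary}
Let $\Gamma$ be obtained by gluing $K_5$ and $K_4$ along an edge and deleting that edge. Place the root on an edge of $K_5$. If $h$ is attached to $Z$ at a vertex outside $K_4$, then $\Bb_n(\Gamma)$ is the virtual braid group. If it is attached at a vertex outside $K_5$, then $\Bb_n(\Gamma)$ is the welded braid group.
\end{corollary}

\begin{proof}
Let $\tau_i$ and $\sigma_i^{\pm1}$ be the generators belonging to $K_5$ and $K_4$. By Proposition~\ref{prop:components}, relations (C1)--(C3) say the following. The $\tau_i$ satisfy the relations of $\Sym_n$, the $\sigma_i$ satisfy Artin's relations, any two generators whose indices differ by at least $2$ commute, and
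\[
\sigma_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\sigma_{i+1}.
\]
This is the standard presentation of the virtual braid group \cite{Kauffman}. In the first case $\delta=\tau_1\cdots\tau_{n-1}$, and (C4) is redundant. In the second case we may take $\sigma_i=\sigma_i^o$. Then (C4) adds exactly the relations $\sigma_i\sigma_{i+1}\tau_i=\tau_{i+1}\sigma_i\sigma_{i+1}$, which give the welded braid group of \cite{FRR}.
\end{proof}

Proposition~\ref{prop:components} also completes the system of Yang-Baxter equations that \cite{AM} derives for $\Theta_4$, and extends it to all $\Theta_k$.

\begin{corollary}
Number the arcs of $\Theta_k$, $k\ge3$, that do not contain the root by $1,\dots,k-1$, so that $Z$ contains the last one and $h$ lies on the first. Then $\Bb_n(\Theta_k)$ has generators $\sigma_i^{ab}=(\sigma_i^{ba})^{-1}$, where $a\neq b$ are among these numbers. The defining relations say that generators whose lower indices differ by at least $2$ commute, and that
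\[
\sigma_i^{ab}\sigma_{i+1}^{ae}\sigma_i^{be}=\sigma_{i+1}^{be}\sigma_i^{ae}\sigma_{i+1}^{ab}\quad(a<b<e),\qquad
\sigma_i^{o}\sigma_{i+1}^{o}\sigma_i^{ab}=\sigma_{i+1}^{ab}\sigma_i^{o}\sigma_{i+1}^{o},
\]
where $o=(k-1,1)$.
\end{corollary}

\begin{proof}
The only component other than a cycle is a bond with $k-1$ branches. The first displayed family is (C3). Given the commutation relations, the second is equivalent to (C4).
\end{proof}

For $k=4$, let $\sigma_i^{13}$ and $\sigma_i^{23}$ act on $(\CC^d)^{\otimes n}$ by flipping the factors $i$ and $i+1$. Let $\sigma_i^{12}$ act on these two factors by an arbitrary fixed unitary operator. All the relations of the corollary then hold. So every two-particle gate occurs as an exchange operator on $\Theta_4$. In particular, the group does not force each of the three $R$-matrices in \cite[Section 5]{AM} to solve the ordinary Yang-Baxter equation.

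\begin{thebibliography}{99}

\bibitem{An} B. H. An, Extending Goldberg's exact sequence to braid groups of graphs and simplicial complexes, arXiv:2608.14350.

\bibitem{ADK} B. H. An, G. C. Drummond-Cole, B. Knudsen, Edge stabilization in the homology of graph braid groups, Geom. Topol. 24 (2020).

\bibitem{AM} B. H. An, T. Maci\k{a}\.zek, Geometric presentations of braid groups for particles on a graph, Comm. Math. Phys. 384 (2021). Section numbers refer to arXiv:2006.15256.

\bibitem{DT} G. Di Battista, R. Tamassia, On-line maintenance of triconnected components with SPQR-trees, Algorithmica 15 (1996).

\bibitem{FS05} D. Farley, L. Sabalka, Discrete Morse theory and graph braid groups, Algebr. Geom. Topol. 5 (2005).

\bibitem{FS12} D. Farley, L. Sabalka, Presentations of graph braid groups, Forum Math. 24 (2012).

\bibitem{FRR} R. Fenn, R. Rim\'anyi, C. Rourke, The braid-permutation group, Topology 36 (1997).

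\bibitem{Gallai} T. Gallai, Transitiv orientierbare Graphen, Acta Math. Acad. Sci. Hungar. 18 (1967).

\bibitem{Golumbic} M. C. Golumbic, Algorithmic Graph Theory and Perfect Graphs, Academic Press, 1980.

\bibitem{HKRS} J. M. Harrison, J. P. Keating, J. M. Robbins, A. Sawicki, $n$-particle quantum statistics on graphs, Comm. Math. Phys. 330 (2014).

\bibitem{Kauffman} L. H. Kauffman, Virtual knot theory, European J. Combin. 20 (1999).

\bibitem{KP} K. H. Ko, H. W. Park, Characteristics of graph braid groups, Discrete Comput. Geom. 48 (2012).

\bibitem{Kurlin} V. Kurlin, Computing braid groups of graphs with applications to robot motion planning, Homology Homotopy Appl. 14 (2012).

\bibitem{LEC} A. Lempel, S. Even, I. Cederbaum, An algorithm for planarity testing of graphs, in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967.

\bibitem{MA} T. Maci\k{a}\.zek, B. H. An, Universal properties of anyon braiding on one-dimensional wire networks, arXiv:2007.01207.

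\bibitem{MCVS} T. Maci\k{a}\.zek, M. Conlon, G. Vercleyen, J. K. Slingerland, Extending the planar theory of anyons to quantum wire networks, arXiv:2301.06590.

\bibitem{Sw} J. \'Swi\k{a}tkowski, Estimates for homological dimension of configuration spaces of graphs, Colloq. Math. 89 (2001).

\bibitem{Tutte} W. T. Tutte, Connectivity in Graphs, University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
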